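\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,booktabs,hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\NInf}{\mathbb{N}_\infty}
\newcommand{\Zero}{\mathbf{0}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\Two}{\mathbf{2}}
\newcommand{\Cantor}{\Two^{\N}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\WLPO}{\mathrm{WLPO}}
\newcommand{\MP}{\mathrm{MP}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\bZ}{\mathsf{Z}}
\newcommand{\bS}{\mathsf{S}}
\newcommand{\bL}{\mathsf{L}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\gr}{\operatorname{graph}}
\newcommand{\ul}{\underline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
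\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Completeness of Brouwer codes for compact types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Which types can be shown constructively to be exhaustively searchable, or
\emph{compact}? Escard\'o assigns to each Brouwer code a discrete ordinal and
a compact one, the first densely embedded in the second. We prove that these
account for all examples. It is consistent with univalent type theory that
every non-empty compact totally separated type, in any universe, lies, up to
double negation, between the two ordinals of a single code and has the same
complemented subsets as the compact one. In particular, one cannot construct a
non-empty compact totally separated type that has no isolated point, contains
the Cantor type, is an infinite group, or has no well-order. The same holds
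for compactness with respect to semidecidable properties. The proof uses
realizers that need only be correct outside a countable set. We also show that
Church's thesis, the usual source of such negative results, refutes the
classification. It yields an infinite Tychonoff theorem and a compact group
with no isolated points, and in the effective topos every countable Boolean
algebra is the algebra of complemented subsets of a compact totally separated
object.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A type $X$ is \emph{compact} if for every $p : X \to \Two$ we can either find
a \emph{root} of $p$, that is, a point where it takes the value $0$, or
establish that there is none. Escard\'o~\cite{E26} asks which infinite types
are compact in a constructive type theory that has neither classical nor
continuity axioms. The question sees a type only through its boolean valued
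functions, so it is mainly about the \emph{totally separated} types, those
whose points are determined by these functions.

His answer is a large supply of examples. Every Brouwer code $b$ denotes a
discrete ordinal $\Delta b$ and a compact totally separated ordinal $\K b$,
and there is an embedding $\iota_b : \Delta b \to \K b$ that misses no point.
The simplest infinite case is the inclusion of $\N+\One$ into the type $\NInf$
of conatural numbers. He remarks that all his examples turn out to be
well-ordered. This leaves open whether well-orders belong to the subject or
only to the known constructions. Nothing in~\cite{E26} excludes, for instance,
a construction of an infinite compact totally separated group.

We prove a converse to his constructions. Classically there are many more
compact types, so it takes the form of a consistency theorem. Call a
factorization
\[
  \Delta b \xrightarrow{\ g\ } X \xrightarrow{\ f\ } \K b
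\]
of $\iota_b$ a \emph{Brouwer presentation} of $X$ if every boolean valued
function on $X$ extends uniquely along $f$. When $X$ is totally separated,
both maps are embeddings and $X$ is an ordinal. Our main result
(Theorem~\ref{thm:main}) is a model of univalent type theory, with Markov's
principle and the negation of $\WLPO$, in which
\begin{quote}
\emph{no non-empty compact type fails to have a Brouwer presentation.}
\end{quote}
There is no restriction on the universe of the type or on how it is built. The
hypothesis can also be weakened to the semidecidability of the absence of
roots. So the theorem covers compactness for the dominance of semidecidable
propositions, an instance of a generalization proposed in~\cite{E26}. Under the
two principles just mentioned, the double negation cannot be removed, and $f$
cannot be required to be an equivalence (Proposition~\ref{prop:sharp}).

The closest earlier result is due to Normann~\cite{Normann}: a closed subset of
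the Baire space with a search functional definable in G\"odel's $T$ is
countable, of Cantor--Bendixson rank below $\varepsilon_0$. It concerns sets of
sequences and a simply typed language. Dependent types allow constructions of a
different kind, and indeed there is a provably compact totally separated type
that denotes the Cantor space in Johnstone's topological topos
(Example~\ref{ex:conditional}). Escard\'o and Icleanu~\cite{EI} characterize
the sequential spaces that are compact as types in that topos, and these
include the first uncountable ordinal. So that model cannot give the converse.

The natural next candidate is the effective topos, where Kleene's tree destroys
the compactness of the Cantor type~\cite[Remark~4.12]{E26}. Our second result
is that this model fails as badly as it could. Church's thesis implies
Tychonoff's theorem for products indexed by the complement of a simple set in
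the style of Post~\cite{Post}. This gives a compact totally separated group
that contains the Cantor type (Theorem~\ref{thm:group}). In the effective
topos, every totally separated object embeds into such a compact group, and
every metrizable Stone space is the Stone space of a compact object
(Theorem~\ref{thm:eff}).

The obstruction that we use instead is countability. Tait showed that the fan
functional is not Kleene computable, by observing that a computation applies
its argument to only countably many sequences, and so does not notice if the
argument is made to diverge at some other sequence (see~\cite{NT,LN}). We turn
his idea into a combinatory algebra, the reduced power of the graph model of
Plotkin and Scott~\cite{Scott} by a cocountable filter. In contrast to the
models of Lubarsky and Rathjen~\cite{LR}, which restrict the available
sequences, every sequence is realized here. This lets us map an arbitrary
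compact type to the Cantor type without losing any complemented subset.
Univalence comes from the cubical assemblies of Uemura~\cite{Uemura} and Swan
and Uemura~\cite{SU}.

\subsection*{Organization}
Section~\ref{sec:prelim} fixes the type theory and lists the results that we
quote. Section~\ref{sec:presentations} develops Brouwer presentations
constructively. Section~\ref{sec:ae} introduces the combinatory algebra, and
Section~\ref{sec:completeness} proves the main theorem. Section~\ref{sec:ct}
treats Church's thesis. Section~\ref{sec:discussion} compares the two models
and says what remains open.

\section{Preliminaries}
\label{sec:prelim}

\subsection{The type theory}

We use intensional Martin-L\"of type theory with $\Zero$, $\One$, $+$, $\N$,
$\Pi$, $\Sigma$, identity types, the inductive type of Brouwer codes,
propositional truncations and a countable hierarchy of univalent universes.
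Further type formers are discussed in Remark~\ref{rem:other}. The symbols
$\exists$ and $\vee$ are truncated, and $X$ is \emph{non-empty} if
$\neg\neg X$. Models are constructed in ZFC with countably many Grothendieck
universes.

The type $\NInf$ consists of the decreasing binary sequences. Its \emph{finite}
points are $\ul n = 1^n0^\omega$, and a point that is not finite equals
$\infty = 1^\omega$. The principle $\WLPO$ says that $u = \infty$ is decidable
for all $u : \NInf$. Markov's principle $\MP$ says that a binary sequence that
is not constantly $1$ has a root. A proposition is \emph{semidecidable} if
there exists $u : \NInf$ whose finiteness is equivalent to it.

A type is \emph{totally separated} if $x = y$ whenever $p\,x = p\,y$ for all
boolean valued $p$. A point $x$ is \emph{isolated} if $x = y$ is decidable for
all $y$. A map is \emph{extremely dense} if all its fibers are non-empty. An
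\emph{ordinal} is a type with a proposition valued, transitive, extensional and
well-founded relation.

\begin{definition}[Semicompactness]
A type $X$ is \emph{semicompact} if the proposition $\prod_{x:X} p\,x = 1$ is
semidecidable for every $p : X \to \Two$.
\end{definition}

Compact types are semicompact. So are the $\exists$-compact and $\Pi$-compact
types of~\cite{E26}, for which this proposition is decidable. So also are the
types over which universal quantification preserves semidecidability, as is the
case for the compact Hausdorff spaces of~\cite{CCGM}.

\subsection{Compact types and Brouwer codes}

The \emph{extended sum} of a family $Y : \N \to \UU$ is
\[
  \Sigma^1 Y \;:\equiv\; \textstyle\sum_{u:\NInf}\prod_{n:\N}\,(\ul n = u \to Y_n).
\]
Its fiber over $\ul n$ is equivalent to $Y_n$, and its fiber over $\infty$ has
a single point, the \emph{top}. Brouwer codes are generated by $\bZ$, by
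$\bS\,b$ for a code $b$, and by $\bL\,b$ for a sequence $b$ of codes. We write
$\Delta b$ and $\K b$ for the ordinals $\llbracket b\rrbracket_{\Sigma_1}$ and
$\llbracket b\rrbracket_{\Sigma^1}$ of~\cite{E26}. Up to equivalence,
\begin{align*}
\Delta\bZ &= \One, & \Delta(\bS\,b) &= \Delta b+\One, &
\Delta(\bL\,b) &= \big(\textstyle\sum_n \Delta b_n\big)+\One,\\
\K\bZ &= \One, & \K(\bS\,b) &= \K b+\One, &
\K(\bL\,b) &= \Sigma^1(n \mapsto \K b_n).
\end{align*}
The sums are ordered lexicographically, where the predecessors of $u : \NInf$
are the $\ul n$ with $u_n = 1$. The map $\iota_b : \Delta b \to \K b$ acts
recursively on the summands and sends the added point to the top.

\begin{proposition}[Escard\'o~\cite{E13,E26}]
\label{prop:quoted}
\leavevmode
\begin{enumerate}
\item\label{q:compact} The type $\NInf$ is compact, and compactness is
preserved by finite products and surjective images.
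\item\label{q:micro} (Micro-Tychonoff.) A product of compact pointed types
indexed by a proposition is compact pointed.
\item\label{q:ts} Totally separated types are sets with $\neg\neg$-stable
equality. They are closed under subtypes, products and extended sums.
\item\label{q:codes} The ordinal $\K b$ is compact, totally separated and a
retract of $\Cantor$. The ordinal $\Delta b$ is trichotomous and a retract of
$\N$. The map $\iota_b$ is an extremely dense embedding that preserves and
reflects the order.
\item\label{q:wlpo} If $q : \NInf \to \Two$ has $q\,\ul n \neq q\,\infty$ for
all $n$, then $\WLPO$ holds.
\item\label{q:dec} For every $q : \NInf \to \Two$, it is decidable whether
$q\,\ul n = 1$ for all $n : \N$.
\end{enumerate}
\end{proposition}

\begin{proof}
In~\cite{E26}, see 4.7 and 4.8 for~(1), 4.27 for~(2), 3.9, 3.12, 3.14 and 4.35
for~(3), and 6.7, 6.20 and 6.23 for~(4). In~(5), we have $u = \infty$ exactly
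when $q\,u = q\,\infty$. For~(6), search for $u$ with $q\,u \neq q\,(u+1)$. If
there is one, it is not $\infty$, so $q$ is not constant on the finite points.
If there is none, test $q\,\ul 0$.
\end{proof}

\section{Brouwer presentations}
\label{sec:presentations}

This section is constructive. It shows what a presentation says about a type,
and why the main theorem has the form that it has.

\subsection{Definition and first properties}

\begin{definition}[Brouwer presentation]
A \emph{Brouwer presentation} of a type $X$ consists of a code $b$ and maps
$g : \Delta b \to X$ and $f : X \to \K b$ such that $f \circ g = \iota_b$ and
precomposition with $f$ is an equivalence $\Two^{\K b} \to \Two^X$. We then
order $X$ by declaring $x < y$ when $f\,x < f\,y$.
\end{definition}

\begin{lemma}
\label{lem:least}
Assume $\MP$. For every $q : \K b \to \Two$, either $q$ has no root, or we can
find $d : \Delta b$ such that $\iota_b\,d$ is its least root.
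\end{lemma}

\begin{proof}
By induction on the code. For $\bZ$, test the only point. For $\bS\,b$, apply
the induction hypothesis to the left summand, and test the top if that summand
has no root. For $\bL\,b$, the fibers over $\NInf$ are compact by
micro-Tychonoff, so there is $q' : \NInf \to \Two$ with $q'\,u = 0$ exactly
when the fiber over $u$ contains a root. By
Proposition~\ref{prop:quoted}(\ref{q:dec}) and $\MP$, either we find the least
$n$ with $q'\,\ul n = 0$, or there is no such $n$. In the first case, apply the
induction hypothesis to the fiber $\K b_n$. In the second, the top is the only
possible root, and we test it.
\end{proof}

\begin{proposition}
\label{prop:presentation}
Let $(b,g,f)$ be a Brouwer presentation of $X$.
\begin{enumerate}
\item If $\MP$ holds, then $X$ is compact, and every non-empty complemented
subset of $X$ has a least element.
\item If $X$ is totally separated, then $f$ and $g$ are extremely dense
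embeddings, and $X$ is an ordinal with an isolated point.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Write $p : X \to \Two$ as $q \circ f$ and apply Lemma~\ref{lem:least}.
Either $p$ has no root, or $g\,d$ is a root with no root below it.

(2) If $f\,x = f\,y$, then all boolean valued functions agree at $x$ and $y$,
because they factor through $f$, and so $x = y$. Thus $f$ is a
left-cancellable map of sets, and hence an embedding. The remaining claims
about $f$ and $g$ follow from $f \circ g = \iota_b$.

Transitivity and well-foundedness are inherited from $\K b$. Let $x$ and $y$
have the same predecessors. As $x = y$ is $\neg\neg$-stable, we may assume that
$x = g\,d$ and $y = g\,d'$. If $d < d'$ then $x < y$, and hence $x < x$, which
is impossible. The case $d' < d$ is symmetric, so $d = d'$ by trichotomy.

Finally, some $\iota_b\,d$ is isolated, by induction on $b$. For $\bZ$ and
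$\bS$ take the top. For $\bL$ take such a point in the fiber over the isolated
point $\ul 0$. The point $g\,d$ is then isolated, since $f$ is an embedding.
\end{proof}

\subsection{Stronger statements that fail}

A type can be provably compact without provably having a presentation.

\begin{example}
\label{ex:conditional}
Let $P$ be the proposition that every map $\Cantor \to \Two$ has a least
modulus of uniform continuity. It implies that $\Cantor$ is
compact~\cite[Proposition~4.13]{E26}. So $P \to \Cantor$ is compact, by
micro-Tychonoff, and totally separated, with no assumption. In the topological
topos $P$ holds and this type is the Cantor space, which has no isolated point.
\end{example}

The second item of the next proposition is a type theoretic form of a space of
Gutik, Pagon and Repov\v{s}, discussed in~\cite[Example~3.7]{EI}.

\begin{proposition}
\label{prop:sharp}
Assume $\MP$ and $\neg\WLPO$.
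\begin{enumerate}
\item It is false that for every compact pointed totally separated type there
exists a Brouwer presentation.
\item Some compact pointed totally separated type is not a retract of
$\Cantor$, and hence is not equivalent to any $\K b$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For $u : \NInf$, the type $\Two^{u=\infty}$ is compact pointed and totally
separated, and its two constant functions are equal exactly when
$u \neq \infty$. A presentation embeds it into $\Cantor$. This gives
$\gamma : \Cantor$ that is constantly $1$ exactly when $u \neq \infty$. The
sequences $u$ and $\gamma$ are not both constantly $1$, so $\MP$ finds a root
of one of them, and this decides $u = \infty$.

(2) For $q : \NInf \to \Two$ and $v : \NInf$, we can find
\begin{equation}
\label{eq:finite}
  k : \N \quad\text{with}\quad q\,\ul k = q\,v .
\end{equation}
Indeed, if there were no such $k$, then $v = \infty$ and $\WLPO$ would hold, so
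$\MP$ applies. Let $T$ be the extended sum of the constant family at $\NInf$,
and write $\langle n,v\rangle$ for the point $v$ of its fiber over $\ul n$. Let
$X$ be the subtype of those $(u,\varphi) : T$ such that
\[
  (\text{$u$ is finite}) \vee (\text{every value of $\varphi$ is finite}).
\]
It is totally separated, and it contains the top and all $\langle n,v\rangle$.

Given $p : X \to \Two$, let $u_n = 1$ when the fibers over
$\ul 0,\dots,\ul n$ contain no root. For $u = \ul n$, use~\eqref{eq:finite} to
let the value of $\varphi$ be a finite point that is a root in that fiber. Then
$(u,\varphi)$ is in $X$. If it is not a root, then $u = \infty$, so that
neither the top nor any $\langle n,v\rangle$ is a root, and $p$ has no root.
Thus $X$ is compact.

Suppose that $s : X \to \Cantor$ has a retraction $r$. By~\eqref{eq:finite},
find $k(j,n)$ such that $s\langle n,\ul{k(j,n)}\rangle$ and
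$s\langle n,\infty\rangle$ have the same $j$th digit. For $u : \NInf$, let the
$j$th digit of $\sigma\,u$ be that of $s(u,\lambda n\,\_.\,\ul{k(j,n)})$. The
equation $r(\sigma\,u) = (u,\lambda n\,\_.\,\infty)$ holds in $T$ when $u$ is
finite and when $u = \infty$. It is $\neg\neg$-stable, so it holds for all $u$.
Its right-hand side is therefore in $X$, which says that $u$ is finite or not
finite. This gives $\WLPO$.
\end{proof}

\section{Almost everywhere realizability}
\label{sec:ae}

We now reason classically. Recall that an \emph{assembly} over a combinatory
algebra is a set in which each element has a non-empty set of realizers. A
\emph{morphism} is a function that is \emph{tracked} by some $a$ in the
algebra, meaning that $a \cdot c$ realizes the image of $y$ whenever $c$
realizes $y$. An exponential consists of the morphisms, realized by their
trackers~\cite{vO}. Subsets of assemblies inherit their realizers.

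\subsection{The combinatory algebra}

The graph model $\GG$ is the set of subsets of $\N$. Coding pairs and finite
sets $F$ by numbers, put
\[
  U \cdot V = \{j \mid \exists F \subseteq V.\ \langle F,j\rangle \in U\},
  \qquad
  \gr\theta = \{\langle F,j\rangle \mid j \in \theta(F)\}.
\]
Call $\theta : \GG \to \GG$ \emph{continuous} if $\theta(V)$ is always the
union of the $\theta(F)$ with $F \subseteq V$ finite. Then
$(\gr\theta)\cdot V = \theta(V)$. Application is continuous in each argument,
continuous functions of several arguments are represented by iterating $\gr$,
and $\GG$ is a combinatory algebra~\cite{Scott}.

\begin{definition}[The reduced power]
Let $I$ consist of all infinite binary sequences and one further index $*$. A
property of indices holds \emph{almost everywhere} if it holds at $*$ and at
all but countably many other indices. The algebra $\A$ consists of the
functions $I \to \GG$ modulo equality almost everywhere, with pointwise
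application.
\end{definition}

We regard elements of $\GG$ as constant functions. The combinators of $\GG$
then make $\A$ a combinatory algebra. The value $a(*)$ of $a \in \A$ is well
defined, and countably many properties that hold almost everywhere do so
simultaneously.

Until the end of Section~\ref{sec:completeness}, assemblies are over $\A$. We
let $\{n\}$ be the only realizer of $n$ in $\N$ and in $\Two$. This is
harmless, since in $\GG$ the singletons and the usual numerals can be converted
into each other. For a finite or infinite binary sequence $\alpha$, let
$\hat\alpha \in \GG$ be the set of pairs $\langle n,\alpha_n\rangle$. Write
$\alpha|n$ for the prefix of length $n$.

\begin{lemma}
\label{lem:basic}
\leavevmode
\begin{enumerate}
\item\label{b:seq} Every function from $\N$ to an assembly is a morphism.
\item\label{b:cantor} The exponential $\Cantor$ is isomorphic to the set of all
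binary sequences, with $\hat\alpha$ as the only realizer of $\alpha$.
\item\label{b:cont} For $C \subseteq \Cantor$, a function from $C$ to $\N$ or
$\Two$ is a morphism if and only if it is continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose a realizer $a_n$ of the $n$th value. The function is tracked by
$i \mapsto \gr(V \mapsto \bigcup_{n \in V} a_n(i))$.

(2) Every sequence is in the exponential, by~(1). If $a$ tracks $\alpha$, then
almost everywhere $a(i)\cdot\{n\} = \{\alpha_n\}$ for all $n$ at once. So the
graph of $U \mapsto \{\langle n,j\rangle \mid j \in U\cdot\{n\}\}$ sends $a$ to
$\hat\alpha$. In the other direction use the continuous function
$(U,V) \mapsto \{j \mid \exists n \in V.\ \langle n,j\rangle \in U\}$. From now
on we use these realizers for $\Cantor$.

(3) If $a$ tracks $p$ and $\alpha \in C$, then
$p\,\alpha \in a(*)\cdot\hat\sigma$ for some prefix $\sigma$ of $\alpha$. Hence
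$p\,\alpha \in a(*)\cdot\hat\beta = \{p\,\beta\}$ for every $\beta \in C$
extending $\sigma$. Conversely, a continuous $p$ is tracked by the graph of the
function that sends $V$ to the set of $j$ such that, for some finite $\sigma$
with $\hat\sigma \subseteq V$, the function $p$ has value $j$ at all extensions
of $\sigma$ in $C$.
\end{proof}

\subsection{Quantifiable assemblies}

Let $\OO$ be the assembly $\{\bot,\top\}$ in which $\emptyset$ realizes $\bot$
and $\{1\}$ realizes $\top$.

\begin{definition}[Quantifiability]
An assembly $Y$ is \emph{quantifiable} if the function $\Two^Y \to \OO$ that
sends the constant function $1$ to $\top$, and all others to $\bot$, is a
morphism.
\end{definition}

The next lemma is our form of Tait's argument. A tracker may have a different
exceptional set for each input, and so a total function can have a tracker that
is partial at every index other than $*$.

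\begin{lemma}
\label{lem:tait}
Every quantifiable subset $C$ of $\Cantor$ is countable.
\end{lemma}

\begin{proof}
For a finite or infinite binary sequence $x$ and a finite one $\sigma$, define
continuous functions by
\begin{align*}
  \theta_x(V) &= \{1 \mid \langle n,1-x_n\rangle \in V
     \text{ for some position $n$ of $x$}\},\\
  \xi_\sigma(V) &= \theta_\sigma(V) \cup \{0 \mid \hat\sigma \subseteq V\}.
\end{align*}
The graph of $\xi_\sigma$ tracks the function whose roots are the extensions of
$\sigma$. For infinite $x$ we have
\begin{equation}
\label{eq:approx}
  \gr\theta_x = \bigcup_n \gr\theta_{x|n},
  \qquad
  \gr\theta_{x|n} \subseteq \gr\xi_{x|n},
\end{equation}
and the union is increasing.

Define $w \in \A$ by $w(*) = \gr(V \mapsto \{1\})$ and $w(x) = \gr\theta_x$.
For each $\alpha \in C$, we have $w(i)\cdot\hat\alpha = \{1\}$ at every index
$i \neq \alpha$. So $w$ tracks the constant function $1$. Let $e$ track the
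quantifier of $C$. As there are countably many finite sequences, almost
everywhere we have both
\[
  e(i)\cdot w(i) = \{1\}
  \qquad\text{and}\qquad
  e(i)\cdot\gr\xi_\sigma = \emptyset
\]
for all prefixes $\sigma$ of members of $C$. If $C$ is uncountable, this holds
at some index $x \in C$. By continuity and~\eqref{eq:approx}, the first
equation gives $1 \in e(x)\cdot\gr\xi_{x|n}$ for some $n$, which contradicts
the second.
\end{proof}

We use the following decomposition twice. Let $z$ be a non-isolated point of a
closed set $C \subseteq \Cantor$. List as $m_0 < m_1 < \cdots$ the positions at
which some member of $C$ first differs from $z$. The $n$th \emph{shell} around
$z$ is the set $C_n$ of members of $C$ that first differ from $z$ at $m_n$. The
shells are non-empty and clopen in $C$, they partition $C \setminus \{z\}$, and
each neighbourhood of $z$ contains all but finitely many of them.

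\begin{theorem}
\label{thm:assemblies}
For every quantifiable assembly $Y$ there are a countable closed set
$C \subseteq \Cantor$ and a morphism $f : Y \to C$, surjective on underlying
sets, such that precomposition with $f$ is an isomorphism of assemblies
$\Two^C \to \Two^Y$.
\end{theorem}

\begin{proof}
\emph{The set $\Two^Y$ is countable.} Quantifying over the pointwise comparison
of two functions gives $d \in \A$ such that, if $a$ and $a'$ track $p$ and
$p'$, then $d\cdot a\cdot a'$ is $\{1\}$ when $p = p'$ and $\emptyset$
otherwise. Choose a tracker $a_p$ of each $p$. By continuity there is a finite
$F_p \subseteq a_p(*)$ with $1 \in d(*)\cdot F_p\cdot F_p$. If $F_p = F_{p'}$,
then $1 \in d(*)\cdot a_p(*)\cdot a_{p'}(*)$ by monotonicity, and so $p = p'$.

\emph{The set $C$.} Enumerate $\Two^Y$ as $p_0,p_1,\dots$, allowing
repetitions. This sequence is a morphism by Lemma~\ref{lem:basic}(\ref{b:seq}),
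and hence so is its transpose $f : Y \to \Cantor$, given by
$(f\,y)_n = p_n\,y$. Let $C$ be the closure of the image of $f$. Morphisms
$q : C \to \Two$ are continuous, so $q$ is determined by $q \circ f$. In
particular, the quantifier of $C$ is the quantifier of $Y$ applied to
$q \circ f$. By Lemma~\ref{lem:tait}, the set $C$ is countable.

\emph{The isomorphism.} We have seen that $q \mapsto q \circ f$ is injective.
It is surjective, since it sends the $n$th projection to $p_n$. To track its
inverse, consider the continuous functions
\[
  \zeta_i(U,V) = \{j \mid \exists n.\
   1 \in d(i)\cdot U\cdot a_{p_n}(i) \text{ and } \langle n,j\rangle \in V\}.
\]
Let $a$ track $q \circ f$. Almost everywhere we have, for all $\alpha \in C$,
\[
  \zeta_i(a(i),\hat\alpha) = \{\alpha_n \mid p_n = q\circ f\} = \{q\,\alpha\},
\]
where the last equation holds by injectivity. So the inverse is tracked by the
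element of $\A$ whose value at $i$ represents $\zeta_i$.

\emph{Surjectivity.} Suppose that $z \in C$ is not in the image of $f$. The
image is dense, so $z$ is not isolated. The function
$t : C\setminus\{z\} \to \Two$ whose value on the $n$th shell is the parity of
$n$ is continuous, and hence a morphism. So $t \circ f = q \circ f$ for some
continuous $q : C \to \Two$, and $q$ extends $t$ by density. But $q$ is
constant near $z$ and $t$ is not.
\end{proof}

\section{Completeness of Brouwer codes}
\label{sec:completeness}

We pass from assemblies to a univalent model and turn the set $C$ of
Theorem~\ref{thm:assemblies} into a Brouwer code.

\subsection{Cubical assemblies}

For every partial combinatory algebra, Swan and Uemura~\cite[Section~3]{SU},
building on~\cite{Uemura}, construct a model of type theory with propositional
truncations and a countable hierarchy of univalent universes. Let $\M$ be their
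model for $\A$. Its contexts are the presheaves, internal to assemblies, on the
category of finite cubes $\Two^n$ and monotone maps. Its types are dependent
presheaves with a fibration structure, and its terms are arbitrary sections of
the underlying presheaves. The type formers $\Zero$, $\One$, $+$, $\N$, $\Pi$
and $\Sigma$ are those of presheaves.

We identify an assembly with the constant presheaf on it. This identification
is full and faithful and preserves $\Two$, $\N$ and exponentials. All paths in
a constant presheaf are constant, so it is a fibrant type and a set, and its
identity type is logically equivalent to strict equality. The Brouwer codes are
interpreted by the constant presheaf on the corresponding inductive assembly,
because sums and powers by $\N$ are computed levelwise.

A \emph{global} type or point is a type or term of $\M$ in the terminal
context. It need not be syntactically definable. A global point of a context is
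called an \emph{instance} of it.

\begin{lemma}
\label{lem:global}
\leavevmode
\begin{enumerate}
\item\label{g:empty} A context with no instance has a term of type $\Zero$.
Hence a non-empty global type has a global point, and if a type $B$ in a
context has a global point at every instance, then $\neg\neg B$ has a term.
\item\label{g:ext} A map from a context to an assembly is determined by its
values at instances, and factors through any subset containing these values.
\item\label{g:omega} If $B$ is a global family of types over $\N$, then every
sequence of global points of $B\,0, B\,1,\dots$ comes from a global point of
$\prod_n B\,n$.
\item\label{g:comp} For every global type $X$ there are an assembly $X'$ and a
map $\eta : X \to X'$, surjective on global points, such that precomposition
with $\eta$ is an isomorphism $\Two^{X'} \to \Two^X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $0$-cube is terminal, so the global points of a presheaf are its vertices,
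and the maps into it from an assembly are the morphisms into its assembly of
vertices. Also, every cube has a vertex.

(1) A presheaf with no vertex is therefore empty. For the consequences, apply
this to the given global type, and to the given context extended by $\neg B$.

(2) By naturality, the value at a cube is the value at any of its vertices.

(3) The sequence is a morphism into the assembly of vertices of
$\sum_n B\,n$, by Lemma~\ref{lem:basic}(\ref{b:seq}).

(4) Let $X'$ be the set of vertices of $X$ modulo the equivalence relation
generated by edges, a class being realized by the realizers of its members. Let
$\eta$ send a cube to the common class of its vertices. An $n$-cube of $\Two^X$
is a map $\square^n \times X \to \Two$, where $\square^n$ is representable. It
is determined by its values at vertices, and these agree at the two ends of
each edge. As $\square^n$ is connected, the map is
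$q \circ \eta \circ \mathrm{pr}_2$ for a unique $q : X' \to \Two$. Evaluation
at the zero vertex of $\square^n$ gives a tracker of $q$, uniformly in $n$ and
in a realizer of the map.
\end{proof}

\begin{lemma}
\label{lem:principles}
The model $\M$ satisfies $\MP$ and $\neg\WLPO$.
\end{lemma}

\begin{proof}
In the context of a sequence $\alpha$ that is not constantly $1$, every
instance has a root. By Lemma~\ref{lem:global}(\ref{g:ext}), the term $\alpha$
factors through the set of sequences that have a root. On this set the position
of the first root is continuous, and hence a morphism, which gives $\MP$. A
global point of $\WLPO$ would give a discontinuous morphism $\NInf \to \Two$,
so $\neg\WLPO$ holds by Lemma~\ref{lem:global}(\ref{g:empty}).
\end{proof}

\begin{lemma}
\label{lem:quantifiable}
If a global type $X$ is semicompact in $\M$, then the assembly $X'$ is
quantifiable.
\end{lemma}

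\begin{proof}
Let $\chi : \NInf \to \OO$ send the finite points to $\top$ and $\infty$ to
$\bot$. It is tracked by the graph of
$V \mapsto \{1 \mid \exists n.\ \langle n,0\rangle \in V\}$. In the context
$p : \Two^X$, consider the type
\[
  E\,p \;:\equiv\; \textstyle\sum_{u:\NInf}
  \big(\text{$u$ is finite} \leftrightarrow \prod_x p\,x = 1\big).
\]
Any two values of the map $(u,\_) \mapsto \chi\,u$ on $E\,p$ are equal, because
this is so at instances. Since $\OO$ is a set, the map factors through
$\|E\,p\|$, by~\cite{KECA}. Semicompactness gives a point of $\|E\,p\|$, so we
obtain a global map $\Two^X \to \OO$.

For global $p$, the type $E\,p$ is non-empty and so has a global point. The
value of our map at $p$ is therefore $\top$ exactly when $p$ is constantly $1$.
Its composite with $\Two^{X'} \to \Two^X$ is the quantifier of $X'$.
\end{proof}

\subsection{Codes for countable closed sets}

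The following induction is the one familiar from the Mazurkiewicz--Sierpi\'nski
classification of countable compact spaces.

\begin{lemma}
\label{lem:code}
For every non-empty countable closed $C \subseteq \Cantor$, the model $\M$ has
a global Brouwer code $b$ and a global equivalence $C \simeq \K b$.
\end{lemma}

\begin{proof}
The set $C$ has a last non-empty Cantor--Bendixson derivative $C^{(\rho)}$, of
some finite size $k$. We use lexicographic induction on $(\rho,k)$. If
$\rho = 0$, then $C$ is a discrete space with $k$ points, and
$b = \bS^{k-1}\bZ$ works by Lemma~\ref{lem:basic}.

Otherwise choose $z \in C^{(\rho)}$ and form the shells $C_n$ around it. The
sequences $z$ and $(m_n)$ are global points, so the shells form a family of
complemented subtypes of $C$ in $\M$. Each shell is clopen in $C$ and omits
$z$, so its invariant is smaller than $(\rho,k)$. By the induction hypothesis
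and Lemma~\ref{lem:global}(\ref{g:omega}), there are a global sequence $b$ of
codes and a global family of equivalences $C_n \simeq \K b_n$. These give
$\Sigma^1(n \mapsto C_n) \simeq \K(\bL\,b)$. It remains to prove
$C \simeq \Sigma^1(n \mapsto C_n)$.

Send $\alpha : C$ to $(u,\lambda n\,\_.\,\alpha)$, where $u_n = 1$ when
$\alpha$ agrees with $z$ at all positions up to and including $m_n$. Then
$u = \ul n$ exactly when $\alpha \in C_n$, and $u = \infty$ exactly when
$\alpha = z$. In the other direction, send $(u,\varphi)$ to the sequence
$\alpha$ with
\[
  \alpha_j =
  \begin{cases}
    (\varphi\,n)_j & \text{if $u = \ul n$ for some $n \le j$},\\
    z_j & \text{otherwise},
  \end{cases}
\]
where the case distinction is decidable and we suppress the second argument of
$\varphi$. If $u = \infty$ then $\alpha = z$. If $u = \ul n$ then
$\alpha = \varphi\,n$, because $m_n \ge n$, so that $\varphi\,n$ agrees with
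$z$ below $n$. One of these two cases holds at every instance. Hence the maps
have the stated codomains and are mutually inverse at instances. By
Lemma~\ref{lem:global}(\ref{g:empty},\ref{g:ext}) this suffices, since
membership in a shell is decidable and equality in both types is
$\neg\neg$-stable.
\end{proof}

\subsection{The completeness theorem}

\begin{theorem}[Completeness of Brouwer codes]
\label{thm:main}
The model $\M$ of univalent type theory satisfies $\MP$, $\neg\WLPO$ and, for
every universe $\UU$,
\[
  \prod_{X:\UU}\big(\neg\neg X \to \text{$X$ is semicompact} \to
  \neg\neg(\text{$X$ has a Brouwer presentation})\big).
\]
For a non-empty global type of $\M$, being semicompact, being compact and
having a Brouwer presentation are all equivalent.
\end{theorem}

\begin{proof}
The two principles hold by Lemma~\ref{lem:principles}. Let $X$ be a non-empty
semicompact global type. The assembly $X'$ is non-empty, and it is quantifiable
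by Lemma~\ref{lem:quantifiable}. Theorem~\ref{thm:assemblies} and
Lemma~\ref{lem:code} give a countable closed set $C$, a code $b$ and a
composite
\[
  f : X \longrightarrow X' \longrightarrow C \simeq \K b .
\]
Each of the three maps induces an equivalence on boolean valued functions, and
hence so does $f$. The first two are surjective on global points, so the fiber
of $f$ over any global point has a global point.

Let $r : \N \to \Delta b$ be a retraction with section $s$. By
Lemma~\ref{lem:global}(\ref{g:omega}), applied to the fibers of $f$ over the
points $\iota_b(r\,n)$, there is $h : \N \to X$ with
$f \circ h = \iota_b \circ r$. Then $g = h \circ s$ satisfies
$f \circ g = \iota_b$, and $(b,g,f)$ is a Brouwer presentation. A presentation
gives compactness by Proposition~\ref{prop:presentation}, and compactness gives
semicompactness. This proves the claim about global types.

For the displayed statement, apply Lemma~\ref{lem:global}(\ref{g:empty}) to the
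context consisting of $X : \UU$ and the two hypotheses. Its instances are
non-empty semicompact global types, and we have just given each of them a
global presentation.
\end{proof}

\begin{corollary}
\label{cor:nogo}
It is consistent with univalent type theory, $\MP$ and $\neg\WLPO$ that no
non-empty semicompact totally separated type has any of the following
properties.
\begin{enumerate}
\item It has no well-order in which non-empty complemented subsets have least
elements.
\item It has no isolated point.
\item The Cantor type embeds into it.
\item It carries a group structure and is not finite.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:global}(\ref{g:empty}), it is enough to refute global
examples $X$ in $\M$. Take $C$ and the presentation from the proof of
Theorem~\ref{thm:main}. Proposition~\ref{prop:presentation} excludes (1) and
(2), and shows that the map $X \to C$ is an embedding. In case~(3) we would get
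an injection of the set of all binary sequences into the countable set $C$.

If $X$ is a group, translating its isolated point shows that every point is
isolated. The characteristic function of each global point then extends to a
continuous function on $C$. Every point of $C$ comes from a global point of
$X$, so all singletons of $C$ are open, and $C$ is finite. The embedding
$X \to C$ then has a section, so $X$ is finite.
\end{proof}

\begin{remark}
\label{rem:other}
The proof never looks at how $X$ was formed, so it applies to every further
type former that cubical assemblies interpret, such as the higher inductive
types of~\cite[Section~3.1]{SU}.

It also applies to the realizability topos over $\A$, and so to impredicative
higher-order logic with quotients and dependent choice. Only
Lemma~\ref{lem:global} needs a new proof, from standard facts~\cite{vO}. Every
non-initial object has a global point, which gives~(1), and assemblies are
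$\neg\neg$-separated, which gives~(2). For~(3), cover $\sum_n B\,n$ by an
assembly, lift the given points, and use Lemma~\ref{lem:basic}(\ref{b:seq}).
For~(4), take the $\neg\neg$-separated reflection.
\end{remark}

\section{Compact types under Church's thesis}
\label{sec:ct}

Church's thesis says that for every function $\N \to \N$ there exists a program
that computes it. It refutes $\WLPO$, by the undecidability of the halting
problem, and it is consistent with univalent type theory~\cite{SU}. We show
that it produces the types excluded by Corollary~\ref{cor:nogo}(2--4). The
first two subsections are constructive and use no consequence of univalence
beyond function extensionality.

\subsection{A Tychonoff theorem}

\begin{definition}[Thin sets]
A subset $D$ of $\N$ is \emph{thin} if membership in $D$ is $\neg\neg$-stable,
and there exists a bound for every complemented subset of $\N$ that is
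contained in $D$.
\end{definition}

\begin{theorem}
\label{thm:tychonoff}
Assume $\neg\WLPO$. A product of compact pointed types indexed by a thin set is
compact, and every boolean valued function on it depends on only finitely many
coordinates.
\end{theorem}

\begin{proof}
Let the factors be $X_n$ for $n \in D$. For any $n : \N$, let $Y_n$ be the
product of $X_n$ over the proposition $n \in D$. It is compact and has a point
$a_n$, by micro-Tychonoff, and it is a singleton if $n \notin D$. The given
product is equivalent to $Y = \prod_n Y_n$. For $y : Y$ and $u : \NInf$, let
$y|u$ have $n$th coordinate $y_n$ if $u_n = 1$, and $a_n$ otherwise. Thus
$y|\infty = y$, and $y|\ul m$ depends on the first $m$ coordinates of $y$.

Fix $p : Y \to \Two$. Call $n$ \emph{relevant} if
$p(y|\ul{n+1}) \neq p(y|\ul n)$ for some $y$. Relevance is decidable, because
$Y_0\times\dots\times Y_n$ is compact. A number outside $D$ is not relevant, so
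by stability the relevant numbers are in $D$. Hence there exists $k$ greater
than all of them. For each $y$, the function $u \mapsto p(y|(k+u))$ then has
the value $p(y|\ul k)$ at every finite point, where $k+u$ prefixes $k$ ones to
$u$. By Proposition~\ref{prop:quoted}(\ref{q:wlpo}),
\begin{equation}
\label{eq:modulus}
  p\,y = p(y|\ul k) \qquad\text{for all $y$}.
\end{equation}

The existence of $k$ is truncated, so finding a root takes one more step. Let
$Q\,m$ be the decidable proposition that $p$ has a root of the form $y|\ul m$.
Given $k$, the proposition $\exists_m Q\,m$ is equivalent to $Q\,k$. So it is
decidable, and this conclusion, being a proposition, needs only the truncated
existence of $k$. If it holds, find the least $m$ with $Q\,m$ and search
$Y_0\times\dots\times Y_{m-1}$ for a root. Otherwise $p$ has no root,
by~\eqref{eq:modulus}.
\end{proof}

\subsection{A compact group with no isolated points}

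We adapt Post's construction of a simple set~\cite{Post}. Divide $\N$ into
consecutive blocks, with $i+1$ numbers in block $i$, and let $\pi\,n$ be the
block of $n$. Say that program $e$ \emph{marks} $n$ if $\pi\,n > e$, the
program returns $1$ on input $n$, and it returns $0$ on every $j < n$ with
$\pi\,j > e$. Let $R$ be the set of numbers that no program marks.

\begin{lemma}
\label{lem:post}
No block is disjoint from $R$. Under Church's thesis, $R$ is thin.
\end{lemma}

\begin{proof}
A program marks at most one number, and only the $i$ programs $e < i$ can mark
a number of block $i$. So its $i+1$ numbers are not all marked. This gives the
first claim, as double negation commutes with finite conjunctions.

Membership in $R$ is a negation, and so is stable. Let $e$ compute the function
that is $1$ on a complemented set $W \subseteq R$ and $0$ elsewhere. If $W$ had
a member $n$ with $\pi\,n > e$, the least one would be marked by $e$. So $W$
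lies in the blocks $0,\dots,e$.
\end{proof}

\begin{theorem}
\label{thm:group}
Under Church's thesis, $\Two^R$ is a compact totally separated group into which
the Cantor type embeds. It has no isolated point, so it is not finite and has
no Brouwer presentation.
\end{theorem}

\begin{proof}
It is a totally separated group under pointwise addition modulo $2$, and it is
compact by Theorem~\ref{thm:tychonoff} and Lemma~\ref{lem:post}. Send
$\alpha : \Cantor$ to the restriction of $\alpha \circ \pi$ to $R$. If $\alpha$
and $\beta$ have the same image and $\alpha_i \neq \beta_i$, then block $i$ is
disjoint from $R$. So this map is an embedding.

If some point of $\Two^R$ were isolated, then its zero would be, by
translation. The zero of $\Cantor$ would then be isolated, which gives $\WLPO$.
The last claim follows from Proposition~\ref{prop:presentation}.
\end{proof}

Together with Corollary~\ref{cor:nogo}, this shows that the existence of a
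non-empty compact totally separated type with any one of the properties
(2)--(4) is independent of univalent type theory with $\neg\WLPO$.

\subsection{Compact objects of the effective topos}

Assemblies are now over Kleene's first algebra, so that realizers are numbers
and trackers are programs. They are the $\neg\neg$-separated objects of the
effective topos, and so they include its totally separated objects. They model
extensional type theory with Church's thesis~\cite{vO}.

\begin{theorem}
\label{thm:eff}
In the effective topos the following hold.
\begin{enumerate}
\item Every totally separated object embeds into a compact totally separated
group.
\item A Boolean algebra is isomorphic to the algebra of morphisms
$X \to \Two$, for some compact totally separated $X$, if and only if it is
countable.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Given a totally separated $X$, let $J$ be the set of programs $i$ that
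track a morphism $p_i : X \to \Two$, and put
$D = \{n \in R \mid \pi\,n \in J\}$. With the inherited realizers, $D$ is a
$\neg\neg$-stable subset of $\N$ contained in $R$. So it is thin and $\Two^D$
is compact. The function $X \to \Two^D$ that sends $x$ to
$n \mapsto p_{\pi n}\,x$ is tracked by means of a universal program. It is
injective, because the $p_i$ separate points and every block meets $R$.

(2) There are countably many programs, so countability is necessary. The
trivial algebra comes from the empty object. Let $T$ be the Stone space of a
non-trivial countable Boolean algebra.

Write $G$ for the assembly $\Two^R$, and $H$ for the space of all functions
$R \to \Two$ with the product topology. As $R$ is infinite, $H$ is a Cantor
space. The set $H_0$ of finitely supported functions is dense in it, and
$H_0 \subseteq G \subseteq H$. By Theorem~\ref{thm:tychonoff}, the morphisms
$G \to \Two$ are exactly the restrictions of the continuous functions
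$H \to \Two$.

Choose a continuous surjection $h : H \to T$, and let
$E = \{(x,y) \mid h\,x = h\,y\}$. There is a countable dense
$H_1 \subseteq H$ such that $E \cap H_1^2$ is dense in $E$. Any two countable
dense subsets of a Cantor space are related by a homeomorphism of the
space~\cite{Bennett}. So, after composing $h$ with a homeomorphism, we may
assume that $H_1 = H_0$.

Let $X$ be the set $h(G)$, with each point realized by the realizers of its
preimages in $G$. Then $h : G \to X$ is a surjection in the topos, so $X$ is
compact. A function $q : X \to \Two$ is a morphism exactly when $q \circ h$ is,
that is, when $q \circ h$ extends to a continuous $p : H \to \Two$. Such a $p$
takes equal values at the two members of every pair in $E \cap H_0^2$, and
hence of every pair in $E$. As $h : H \to T$ is a quotient map, $p$ descends to
a continuous function on $T$ that extends $q$. Conversely, every continuous
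function $T \to \Two$ restricts to a morphism on $X$. Since $X$ is dense in
$T$, restriction is an isomorphism of Boolean algebras. These morphisms
separate the points of the assembly $X$, so $X$ is totally separated.
\end{proof}

\section{Discussion}
\label{sec:discussion}

\subsection{Summary of results}

Table~\ref{tab:models} compares the non-empty compact totally separated global
types of the two models. The Stone space of such a type means that of its
algebra of global complemented subsets. Both models satisfy $\MP$ and
$\neg\WLPO$, and both refute the compactness of the Cantor type. So these three
facts do not explain why the known examples are ordinals.
Theorem~\ref{thm:main} does explain it: whatever can be proved compact and
non-empty has a Brouwer presentation in $\M$.

\begin{table}[ht]
\caption{Non-empty compact totally separated types in the two models.}
\label{tab:models}
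\small
\begin{tabular}{lll}
\toprule
 & The model $\M$ & The effective topos \\
\midrule
Stone spaces & exactly the countable ones & exactly the metrizable ones \\
Brouwer presentation & always exists & may not exist \\
Isolated point & always exists & may not exist \\
Groups & are finite & may be infinite \\
Cantor type as a subtype & never occurs & occurs \\
\bottomrule
\end{tabular}
\end{table}

\subsection{Ranks and double negation}

Theorem~\ref{thm:main} extends the countability in Normann's theorem to
arbitrary types, relative to a model. It gives no bound on ranks, since the
code $b$ is found classically and need not be definable.

Our proof that the double negation is necessary uses Markov's principle. We do
not know whether, without it, one can consistently assert that a Brouwer
presentation exists for every compact pointed type.

\subsection{Formalization}

The results quoted from~\cite{E26} are formalized in Agda, and the new results
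here are not. Section~\ref{sec:presentations} and the first two subsections of
Section~\ref{sec:ct} could be added to that development with the stated
principles as hypotheses. The rest concerns models and uses classical set
theory.

\end{document}
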